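\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sss}{\mathfrak{s}}

\begin{document}

\title{De Rham--Betti groups of 1-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

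\begin{abstract}
We prove that the de Rham--Betti group of a 1-motive over $\Qb$, with coefficients in any subfield of $\Qb$, contains the unipotent radical of its Mumford--Tate group. The de Rham--Betti conjecture for a 1-motive is therefore equivalent to the same conjecture for its abelian part. With rational coefficients, we deduce the conjecture when the abelian part is a product of elliptic curves and Fermat Jacobians, and we show for arbitrary 1-motives that multilinear de Rham--Betti morphisms are Hodge morphisms.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Qb$ be the algebraic closure of $\QQ$ in $\CC$ and let $L$ be a subfield of $\Qb$. A \textbf{1-motive} $M=[X\to J]$ over $\Qb$ is a homomorphism from a lattice $X$ to an extension $J$ of an abelian variety $A$ by a torus. We call $A$ the \textbf{abelian part} of $M$. In \cite[10.1]{D74} Deligne attaches to $M$ a rational mixed Hodge structure $\T(M)$ and a $\Qb$-vector space $\T_{\dR}(M)$ which have the same complexification. The entries of a matrix comparing the two are the periods of $M$. These data define two algebraic groups:
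\begin{itemize}
\item the \textbf{Mumford--Tate group} $G(M)$ of $\T(M)\oplus\QQ(1)$, whose unipotent radical we denote by $U(M)$;
\item the \textbf{de Rham--Betti group} $H_L(M)\subseteq G(M)_L$, obtained by forgetting both filtrations and keeping only the relative position of the Betti $L$-structure and the de Rham $\Qb$-structure.
\end{itemize}
The field generated by $2\pi i$ and the periods of $M$ has transcendence degree at most $\dim H_L(M)$. Grothendieck's period conjecture predicts that this degree is $\dim G(M)$, and so it implies the \textbf{de Rham--Betti conjecture}
\[ H_L(M)=G(M)_L . \]
This equality says in particular that a tensor which is $L$-rational on the Betti side and algebraic on the de Rham side is an $L$-linear combination of Hodge classes. We refer to \cite[7.5]{A04}, \cite{BC} and \cite{KSV} for the conjecture in the setting of pure motives. The purpose of this paper is to prove the part of the conjecture which is specific to mixed objects.

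For abelian varieties, W\"ustholz's analytic subgroup theorem settles the case of endomorphisms and divisor classes (see \cite{A04}, \cite{BC}). The equality of groups was proved by Kreutz, Shen and Vial \cite{KSV} for products of elliptic curves and for abelian surfaces with non-trivial endomorphisms, under some restrictions on $L$ (see also \cite{Ka}). For $L=\QQ$, Ji \cite{Ji2} proved it for simple fourfolds of type IV and for simple CM varieties of prime dimension. For 1-motives, Andreatta, Barbieri-Viale and Bertapelle \cite{ABB} showed that the de Rham--Betti realization is fully faithful, and Huber and W\"ustholz \cite{HW} determined all linear relations between periods. These last two results concern 1-motives themselves, whereas $H_L(M)$ involves tensor products of arbitrary length, which are no longer 1-motives. Our main result is the following.

\begin{main}\label{A}
Let $M$ be a 1-motive over $\Qb$ with abelian part $A$, and let $L$ be any subfield of $\Qb$. Then $H_L(M)$ contains $U(M)_L$. Consequently $H_L(M)=G(M)_L$ if and only if $H_L(A)=G(A)_L$.
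\end{main}

The analogue for $\ell$-adic Galois representations is due to Jossen \cite{Jo}, and Andr\'e \cite{A21} has compared $G(M)$ with Nori's motivic Galois group. Our proof uses the fact that the endomorphisms of $\T(M)$ of negative weight come again from a 1-motive. This fact appears in \cite{B03} and \cite{Jo}, and the idea of detecting the unipotent radical by its action on a grading of the weight filtration is close to Deligne's appendix to \cite{Jo}. One cannot simply argue by weights, because for general $L$ the group $H_L(M)$ is not known to contain a weight cocharacter. We use instead a grading fixed by a Levi subgroup.

Say that an abelian variety $B$ has \textbf{real multiplication} if $\End(B)\otimes\QQ$ contains a totally real field of degree $\dim B$ which is its own commutant. Elliptic curves without complex multiplication are examples.

\begin{main}\label{B}
Let $M$ be a 1-motive over $\Qb$ whose abelian part is isogenous to $A'\times A''$, where $A''$ is a product of abelian varieties with real multiplication. Then $H_L(M)=G(M)_L$ in each of the following cases:
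\begin{enumerate}
\item $L$ is arbitrary, and $A'$ is zero or a power of a CM elliptic curve;
\item $L=\QQ$, and $A'$ is a product of abelian varieties with complex multiplication by abelian extensions of $\QQ$.
\end{enumerate}
\end{main}

Case (2) covers all products of elliptic curves and Jacobians of Fermat curves. Nothing is assumed about the lattice, the torus or the extension data. What is new in Theorem~\ref{B} is the passage to mixed objects. In the pure case, the argument for real multiplication is that of Ribet \cite{Ri}, and the recent preprint \cite{LR} announces the Lang--Rohrlich conjecture, a much stronger statement about the periods of Fermat curves. We include short proofs of the pure statements that we need, so that nothing here depends on a preprint.

Without any hypothesis on the abelian parts we obtain:

\begin{main}\label{C}
Let $M_1,\dots,M_n$ and $M$ be 1-motives over $\Qb$. A $\QQ$-linear map
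\[ \T(M_1)\otimes\dots\otimes\T(M_n)\longrightarrow\T(M) \]
respects the de Rham $\Qb$-structures if and only if it is a morphism of mixed Hodge structures.
\end{main}

For $n=1$ this is the full faithfulness, up to isogeny, proved in \cite{ABB} and \cite{HW}. For $n=2$ these Hodge morphisms are, by Bertolin's theorem \cite[\S4.1]{B09}, the rational multiples of those defined by biextensions of $(M_{1,\CC},M_{2,\CC})$ by $M_{\CC}$.

We do not prove the conjecture for a general abelian variety, and we obtain no new algebraic independence of periods. What Theorem~\ref{A} says about the period matrix itself is stated in Corollary~\ref{coset}.

\section*{Notation}

All 1-motives and varieties are defined over $\Qb$, and 1-motives are taken up to isogeny. A subscript $L$, $\Qb$ or $\CC$ denotes extension of scalars, except in the symbols $H_L$ and $\mathcal{C}_L$. We set $\QQ(1)=\T(\GG_m)$.

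A \textbf{de Rham--Betti structure with coefficients in $L$} is a finite-dimensional complex vector space with an $L$-structure $V_{\B}$ and a $\Qb$-structure $V_{\dR}$. Morphisms are the linear maps respecting both. These objects form a Tannakian category $\mathcal{C}_L$ over $L$, with fibre functor $V\mapsto V_{\B}$. The subobjects of $V$ are the subspaces of $V_{\B}$ whose complexification is defined over $\Qb$ with respect to $V_{\dR}$. The \textbf{de Rham--Betti classes} are the elements of $V_{\B}\cap V_{\dR}$. We regard $\T(M)_L$ as an object of $\mathcal{C}_L$ by means of $\T_{\dR}(M)$.

Put $V_M=\T(M)\oplus\QQ(1)=\T(M\times\GG_m)$. The groups $G(M)\subseteq\GL(V_M)$ and $H_L(M)\subseteq\GL(V_{M,L})$ are the Tannakian groups of $V_M$ as a mixed Hodge structure and of $V_{M,L}$ in $\mathcal{C}_L$. The character by which they act on $\QQ(1)$ is denoted by $\nu$. A \textbf{tensor space} of $M$ is a finite direct sum of spaces $\T(M)^{\otimes a}\otimes(\T(M)^\vee)^{\otimes b}(c)$. Its \textbf{Hodge classes} are the vectors fixed by $G(M)$.

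The graded pieces of the weight filtration $\W_*$ of $\T(M)$ are $\Gr_0\cong\QQ(0)^r$, $\Gr_{-1}=\T(A)$ and $\Gr_{-2}\cong\QQ(1)^s$, where $r$ is the rank of the lattice and $s$ the dimension of the torus. The same holds in $\mathcal{C}_L$. Since $V_A$ is a subquotient of $V_M$, there are surjections
\[ G(M)\longrightarrow G(A),\qquad H_L(M)\longrightarrow H_L(A). \]
The group $G(M)$ is connected, $G(A)$ is reductive, and the kernel of the first surjection is $U(M)$. It acts trivially on the graded pieces.

We use the following published results.
\begin{enumerate}
\item[(D)] \emph{Duality} (\cite[10.2]{D74}). If $M^*$ is the Cartier dual of $M$, the Poincar\'e biextension defines an isomorphism of mixed Hodge structures $\T(M^*)\cong\T(M)^\vee(1)$ which respects the de Rham structures. In particular a polarization of $A$ gives such an isomorphism $\T(A)\cong\T(A)^\vee(1)$.
\item[(H)] \emph{Hodge classes} (\cite{D82} and \cite[Theorem 2.2.5]{Br}; see also \cite{A21}). A Hodge class in a tensor space of $M$ is an absolute Hodge class. In particular it is a de Rham--Betti class.
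\item[(S)] \emph{The subgroup theorem for 1-motives} (\cite[Theorem 9.7]{HW}). For each $u\in\T(M)$ there is a sub-1-motive $M'$ of $M$ such that $u\in\T(M')$ and such that every linear form on $\T_{\dR}(M)$ which vanishes at $u$ vanishes on $\T_{\dR}(M')$.
\end{enumerate}

\section{De Rham--Betti structures of 1-motives}

\subsection{The de Rham--Betti group}

The first assertion of the next lemma is \cite[Theorem 2.6]{KSV}.

\begin{lem}\label{basic}
The group $H_L(M)$ is connected and is contained in $G(M)_L$. Its dimension is at least the transcendence degree of the field of periods of $M\times\GG_m$.
\end{lem}

\begin{proof}
For an object $V$ of $\mathcal{C}_L$ with Tannakian group $H$, the identification of $V_{\dR}\otimes\CC$ with $V_{\B}\otimes\CC$ is a complex point of a $\Qb$-torsor under $H_{\Qb}$. This gives the last assertion. If $H$ is finite, this point is defined over $\Qb$. Then $V_{\B}\subseteq V_{\dR}$, so $H$ is trivial. Hence $H_L(M)$ has no non-trivial finite quotient, that is, it is connected.

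By Chevalley's theorem, $G(M)$ is the stabilizer in $\GL(V_M)$ of a line $D$ in a sum $Q$ of tensor products of copies of $V_M$ and $V_M^\vee$. As a mixed Hodge structure, $D$ is isomorphic to some $\QQ(c)$. So $D(-c)\subseteq Q(-c)$ is spanned by a Hodge class. By (H), $D_L$ is a subobject of $Q_L$ in $\mathcal{C}_L$, and is therefore stable under $H_L(M)$.
\end{proof}

\subsection{Subobjects}

We need (S) with coefficients. For abelian varieties this is \cite[Proposition 5.8]{KSV}, and the extension to 1-motives is indicated in \cite[Remark 5.9]{KSV}.

\begin{prop}\label{sub}
Let $N$ be a 1-motive. Every subobject $S$ of $\T(N)_L$ in $\mathcal{C}_L$ is stable under $G(N)_L$.
\end{prop}

\begin{proof}
Let $u\in S$, and write $u=\sum_{i=1}^k a_iu_i$ with $a_i\in L$ and $u_i\in\T(N)$. The map
\[ \phi:\T(N^k)_{\CC}\longrightarrow\T(N)_{\CC},\qquad (z_1,\dots,z_k)\longmapsto\sum a_iz_i \]
commutes with $G(N)$ and respects the Betti $L$-structures. It also respects the de Rham structures, because $L\subseteq\Qb$. Hence $\phi^{-1}(S_{\CC})$ is cut out by linear forms on $\T_{\dR}(N^k)$. These forms vanish at the rational vector $\underline u=(u_1,\dots,u_k)$. By (S) there is a sub-1-motive $N'$ of $N^k$ with
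\[ \underline u\in\T(N')\subseteq\phi^{-1}(S_{\CC}). \]
The subspace $\phi(\T(N')_L)$ is stable under $G(N)_L$, contains $u$, and is contained in $S_{\CC}\cap\T(N)_L=S$. Thus $S$ is a sum of $G(N)_L$-stable subspaces.
\end{proof}

\begin{cor}\label{pure}
Let $A$ be an abelian variety. The group $H_L(A)$ is reductive, and it has the same commutant as $G(A)_L$ in $\End(V_{A,L})$. In particular $L(1)$ is not a constituent of the $H_L(A)$-module $\T(A)_L$.
\end{cor}

\begin{proof}
By Proposition~\ref{sub}, an $H_L(A)$-stable subspace of $V_{A,L}$ is stable under the reductive group $G(A)_L$, so it has a stable complement. Thus $H_L(A)$ has a faithful semisimple representation and is reductive. If an endomorphism of $V_{A,L}$ commutes with $H_L(A)$, its graph is a subobject of $V_{A,L}^2$. The graph is then stable under $G(A)_L$, so the endomorphism commutes with $G(A)_L$. The last assertion follows because $\T(A)$ and $\QQ(1)$ have different weights.
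\end{proof}

\section{The unipotent radical}

\subsection{A 1-motive of endomorphisms}

Let $M$ be a 1-motive and put $V=\T(M)_L$. Proposition~\ref{sub} does not apply to $\End(V)$, but it applies to the following part of it:
\[ P=\{f\in\End(V)\mid f(\W_{-1}V)=0\}+\{f\in\End(V)\mid f(V)\subseteq\W_{-2}V\}. \]

\begin{lem}\label{P}
Every $H_L(M)$-stable subspace of $P$ is stable under $G(M)_L$.
\end{lem}

\begin{proof}
The space $P$ is the image of the $G(M)_L$-equivariant map
\[ \rho:\Hom(\Gr_0V,V)\oplus\Hom(V,\W_{-2}V)\longrightarrow\End(V). \]
The source of $\rho$ is $V^r\oplus V^\vee(1)^s$. By (D) it is the realization of the 1-motive $M^r\times(M^*)^s$, both in Hodge theory and in $\mathcal{C}_L$. If $S\subseteq P$ is stable under $H_L(M)$, then $\rho^{-1}(S)$ is a subobject of this realization. By Proposition~\ref{sub} it is stable under $G(M)_L$, and so is its image $S$.
\end{proof}

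\subsection{Proof of Theorem~\ref{A}}

Write $H=H_L(M)$, $U=U(M)_L$ and $U'=H\cap U$. The group $U$ acts trivially on $L(1)$, hence faithfully on $V$. We may therefore regard the Lie algebras of $U'$ and $U$ as subspaces
\[ \uu'\subseteq\uu\subseteq\W_{-1}\End(V). \]
We have to prove that $\uu'=\uu$.

\smallskip
\noindent\textbf{Step 1:} \emph{choice of a grading.} The quotient $H/U'=H_L(A)$ is reductive by Corollary~\ref{pure}, so $U'$ is the unipotent radical of $H$. Choose a Levi decomposition $H=H_0\ltimes U'$ over $L$. Since $H_0$ is reductive, the weight filtration has an $H_0$-stable splitting
\[ V=V_0\oplus V_{-1}\oplus V_{-2}. \]
Let $e$ be the endomorphism of $V$ equal to $1$ on $V_0$, to $0$ on $V_{-1}$ and to $-1$ on $V_{-2}$. It commutes with $H_0$. We have $\W_{-1}\End(V)=E_1\oplus E_2$, where
\[ E_1=\Hom(V_0,V_{-1})\oplus\Hom(V_{-1},V_{-2}),\qquad E_2=\Hom(V_0,V_{-2}), \]
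and
\begin{equation}\label{bracket}
[x_1+x_2,\,e]=x_1+2x_2\qquad(x_1\in E_1,\ x_2\in E_2).
\end{equation}
The spaces $E_1$ and $E_2$ lie in $P$. So does $e$, which is the difference of the projectors onto $V_0$ and $V_{-2}$.

\smallskip
\noindent\textbf{Step 2:} \emph{the space $\uu'$ is graded.} As a module over $H_0\cong H_L(A)$, the space $E_2$ is a sum of copies of $L(1)$. The space $E_1$ is a sum of copies of $\T(A)_L$ and of $\T(A)_L^\vee(1)\cong\T(A)_L$. By Corollary~\ref{pure}, $E_1$ and $E_2$ have no simple constituent in common. Since $\uu'$ is stable under $H_0$, it follows that
\begin{equation}\label{graded}
\uu'=(\uu'\cap E_1)\oplus(\uu'\cap E_2).
\end{equation}

\smallskip
\noindent\textbf{Step 3:} \emph{the space $\sss=Le+\uu'$ is stable under $G(M)_L$.} It is stable under $H_0$. By \eqref{bracket} and \eqref{graded} we have $[\uu',\sss]\subseteq\uu'$, so it is also stable under $U'=\exp(\uu')$. Thus $\sss$ is an $H$-stable subspace of $P$, and Lemma~\ref{P} applies.

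\smallskip
\noindent\textbf{Step 4:} \emph{conclusion.} Let $x=x_1+x_2\in\uu$, with $x_i\in E_i$. By Step 3 and \eqref{bracket}, the element $x_1+2x_2$ lies in $\sss\cap(E_1\oplus E_2)$. This intersection is $\uu'$, since $e$ has degree $0$ for the grading. By \eqref{graded}, both $x_1$ and $x_2$ lie in $\uu'$. Hence $\uu=\uu'$ and $U\subseteq H$.

It follows that $H_L(M)$ is the full inverse image of $H_L(A)$ in $G(M)_L$, which gives the second assertion of the theorem. \qed

\subsection{Extensions and the period matrix}

By restriction to $H_L(M)$, each representation of $G(M)_L$ defines an object of $\mathcal{C}_L$.

\begin{cor}
For any 1-motive $M$, an exact sequence $0\to Q'\to Q\to Q''\to0$ of representations of $G(M)_L$ splits if and only if it splits in $\mathcal{C}_L$.
\end{cor}

\begin{proof}
By Theorem~\ref{A}, a section in $\mathcal{C}_L$ commutes with $U=U(M)_L$. So the identity lies in the image of $\Hom(Q'',Q)^U\to\End(Q'')^U$. This is a map of representations of the reductive group $G(A)_L$, hence the identity has an invariant preimage. The converse is clear.
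\end{proof}

Choose bases of $V_M$ and of $\T_{\dR}(M\times\GG_m)$. Let $\Pi\in\GL_d(\CC)$ be the matrix whose columns express the second basis in terms of the first.

\begin{cor}\label{coset}
Suppose that $\Pi\in K(\CC)\,g$, where $K\subseteq\GL_d$ is an algebraic subgroup defined over $\Qb$ and $g\in\GL_d(\Qb)$. Then $K$ contains $U(M)_{\Qb}$.
\end{cor}

\begin{proof}
Write $K$ as the stabilizer of a $\Qb$-line $D$ in a tensor construction on $V_{M,\Qb}$. In de Rham coordinates this line is $\Pi^{-1}D=g^{-1}D$, which is defined over $\Qb$. So $D$ is a subobject in $\mathcal{C}_{\Qb}$, and $K\supseteq H_{\Qb}(M)\supseteq U(M)_{\Qb}$.
\end{proof}

\section{Multilinear morphisms}

In this section $L=\QQ$.

\subsection{Weights}

For an abelian variety $A$, let $w:\GG_m\to G(A)$ be the central cocharacter which acts by $t$ on $\T(A)$ and by $t^2$ on $\QQ(1)$. The following lemma is due to Ji \cite{Ji1}.

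\begin{lem}\label{weight}
The image of $w$ is contained in $H_{\QQ}(A)$.
\end{lem}

\begin{proof}
Let $Z$ be the centre of $G(A)$ and $Z'$ the connected centre of $H_{\QQ}(A)$. By Corollary~\ref{pure} we have $Z'\subseteq Z$. Since $\pi$ is transcendental, $\nu$ is non-trivial on the connected reductive group $H_{\QQ}(A)$, hence on the torus $Z'$. As $\nu$ is defined over $\QQ$, there is a cocharacter $\lambda$ of $Z'$ defined over $\QQ$ with $\nu(\lambda(t))=t^k$ and $k\neq0$. Then $\lambda^2w^{-k}$ is a cocharacter of $Z\cap\ker\nu$ defined over $\QQ$. The real points of $Z\cap\ker\nu$ preserve both a polarization and the complex structure of $\T(A)\otimes\RR$, so they form a compact group. Therefore $\lambda^2=w^k$, and $w$ has the same image as $\lambda$.
\end{proof}

\begin{prop}\label{classes}
Let $Q$ be a tensor space of a 1-motive $M$ and let $t\in Q$ be a de Rham--Betti class. Then $t\in\W_0Q$. Moreover $t$ is a Hodge class if and only if its image in $\Gr_0Q$ is one.
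\end{prop}

\begin{proof}
By Theorem~\ref{A}, $t$ belongs to $Q^{U(M)}$. This mixed Hodge structure is a representation of $G(A)$, so it is the direct sum of the eigenspaces of $w$, which are pure. By Lemma~\ref{weight}, $t$ lies in the summand of weight $0$. This summand is contained in $\W_0Q$ and embeds $G(M)$-equivariantly in $\Gr_0Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}

A Hodge morphism respects the de Rham structures by (H). For the converse, let $A_1,\dots,A_n,A$ be the abelian parts of $M_1,\dots,M_n,M$, and let $\widetilde A$ be their product. The space
\[ Q=\Hom\big(\T(M_1)\otimes\dots\otimes\T(M_n),\T(M)\big) \]
is a direct factor of a tensor space of $M_1\times\dots\times M_n\times M$. By Proposition~\ref{classes}, it is enough to show that the de Rham--Betti classes of $\Gr_0Q$ are Hodge classes. Now $\Gr_0Q$ is the sum of the spaces
\[ \Hom\big(\Gr_{a_1}\T(M_1)\otimes\dots\otimes\Gr_{a_n}\T(M_n),\Gr_a\T(M)\big) \]
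with $a_i\leq0$ and $a_1+\dots+a_n=a\geq-2$. Each of them is a sum of copies of
\[ \QQ(0),\qquad\Hom(\T(A_i),\T(A))\qquad\text{or}\qquad\Hom(\T(A_i)\otimes\T(A_j),\QQ(1)). \]
There is nothing to prove for $\QQ(0)$. By (D), the other two spaces are direct factors of $\End(\T(\widetilde A))$, and Corollary~\ref{pure} applies. \qed

\subsection{Cohomology of open varieties}

\begin{cor}\label{open}
Let $Y$ be a product of smooth curves, complete or not, and of semi-abelian varieties. If $q\leq1$ or $q\geq n-1$, the de Rham--Betti classes in $\mathrm{H}^n(Y,\QQ(q))$ are Hodge classes. This holds in particular for all $q$ when $n\leq3$.
\end{cor}

\begin{proof}
We may assume $Y$ connected. Let $J$ be its semi-abelian Albanese variety, with abelian part $A$, so that $\mathrm{H}^1(Y)=\T(J)^\vee$. The cohomology of a semi-abelian variety is the exterior algebra on its $\mathrm{H}^1$. By the K\"unneth formula, $\mathrm{H}^n(Y)$ is therefore a direct factor of a sum of spaces $(\T(J)^\vee)^{\otimes(n-2c)}(-c)$ with $c\geq0$, compatibly with both structures. Hence $\Gr_{2q}\mathrm{H}^n(Y)$ is a direct factor of a sum of spaces $(\T(A)^\vee)^{\otimes a}(-b-c)$ with $a,b,c\geq0$ and
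\[ a+b+2c=n,\qquad a+2b+2c=2q. \]
Here $a$ is even and $a\leq\min(2q,2n-2q)\leq2$. After twisting by $\QQ(q)$, these spaces become $\QQ(0)$ or $\End(\T(A))$. We conclude by Proposition~\ref{classes} and Corollary~\ref{pure}.
\end{proof}

\section{Equality with the Mumford--Tate group}

\subsection{Real multiplication}

\begin{prop}\label{RM}
Let $A'$ be an abelian variety of CM type, possibly zero, such that $H_L(A')=G(A')_L$. Let $A''$ be a product of abelian varieties with real multiplication. Then $H_L(A'\times A'')=G(A'\times A'')_L$.
\end{prop}

\begin{proof}
Let $H\subseteq G$ be the two groups attached to $A'\times A''$, with scalars extended to $\Qb$. Let $K$ be the kernel of the map from $G$ to the torus $G(A')_{\Qb}$. By hypothesis $H$ maps onto this torus, so we have to show that $K\subseteq H$.

Let $B$ be one of the given factors of $A''$, with totally real field $F$. Then $\T(B)_{\Qb}$ is the sum of the two-dimensional eigenspaces of $F$. Each of them is an irreducible $G$-module, because $F$ is its own commutant. The eigenspaces are already defined over $\RR$, where they are Hodge structures of dimension $2$ and weight $-1$. So $\bigwedge_F^2\T(B)$ has type $(-1,-1)$, and each eigenspace has determinant $\nu$.

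Let $S_1,\dots,S_k$ represent the isomorphism classes of the $G$-modules obtained in this way from all the factors. Then $K$ embeds in $\prod\SL(S_i)$, and it contains the derived group $H'$ of $H$. By Corollary~\ref{pure}, the $S_i$ are irreducible and pairwise non-isomorphic as $H$-modules. Since $H$ is connected and reductive, $H'$ maps onto each $\SL(S_i)$.

Each projection $\mathrm{Lie}\,H'\to\mathfrak{sl}(S_i)$ is non-zero on exactly one simple ideal. Suppose that two indices $i\neq j$ give the same ideal. Since the automorphisms of $\mathfrak{sl}_2$ are inner, $S_i$ and $S_j$ are isomorphic $H'$-modules. Thus $S_j\cong S_i\otimes\chi$, where $\chi$ is the character of $H$ on the line $\Hom_{H'}(S_i,S_j)$. Comparing determinants gives $\chi^2=1$, hence $\chi=1$ by connectedness, a contradiction. So the $k$ ideals are distinct, and $H'=\prod\SL(S_i)=K$.
\end{proof}

\subsection{Complex multiplication by abelian fields}

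\begin{lem}\label{signs}
Let $\Delta$ be a finite abelian group. Every non-zero translation-invariant $\QQ$-vector space of functions $\Delta\to\QQ$ contains a non-zero function with values in $\{0,1,-1\}$.
\end{lem}

\begin{proof}
The space contains a minimal ideal $I$ of the group algebra. Such an ideal corresponds to a cyclic quotient $\Delta\to\ZZ/m\ZZ$. It consists of the pull-backs of the rational-valued functions on $\ZZ/m\ZZ$ whose Fourier transform is supported on the faithful characters. Consider
\[ \prod_{p\mid m}(1-x^{m/p})\in\ZZ[x]/(x^m-1), \]
where $p$ runs over the primes dividing $m$. This element vanishes at every $m$-th root of unity which is not primitive. The residues $m/p$ have distinct prime orders in $\ZZ/m\ZZ$, so their subset sums are distinct. The coefficients of the product are therefore $0$ or $\pm1$, and not all are $0$. They define the required element of $I$.
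\end{proof}

\begin{prop}\label{CM}
If $A'$ is a product of abelian varieties with complex multiplication by abelian extensions of $\QQ$, then $H_{\QQ}(A')=G(A')$.
\end{prop}

\begin{proof}
Embed the fields of multiplication in a cyclotomic field $E\subset\Qb$ different from $\QQ$. Let $\Delta$ be its Galois group and $\iota\in\Delta$ the complex conjugation. For each CM type $\Phi\subset\Delta$ choose an abelian variety $A_\Phi$ of type $(E,\Phi)$, and put $C=\prod_\Phi A_\Phi$. Up to isogeny $A'$ is a factor of a power of $C$, so it suffices to treat $C$.

The group $G=G(C)$ is a torus split by $E$. It is generated by the conjugates of the Hodge cocharacter $\mu$, which we normalize to act by $t$ on the part of $\T(C)_{\CC}$ of type $(-1,0)$. For a character $\chi$ of $G$ define $f_\chi:\Delta\to\ZZ$ by
\[ f_\chi(\sigma)=\langle\sigma\chi,\mu\rangle. \]
The map $\chi\mapsto f_\chi$ is injective and turns the Galois action into translation. Let $\psi_\Phi$ be the character of $G$ on the line of $\T(A_\Phi)_{\Qb}$ where $E$ acts by its inclusion in $\Qb$. Then $f_{\psi_\Phi}$ is the characteristic function $1_\Phi$.

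Let $R$ be the group of characters of $G$ which are trivial on $H=H_{\QQ}(C)$. It is stable under $\Delta$, since $H$ is defined over $\QQ$. It is saturated, since $H$ is connected. For $\chi\in R$, Lemma~\ref{weight} gives
\[ f_\chi(\sigma)+f_\chi(\iota\sigma)=\langle\chi,w\rangle=0. \]
Suppose that $R\neq0$. By Lemma~\ref{signs}, the $\QQ$-span of the $f_\chi$ with $\chi\in R$ contains a non-zero function $f$ with values in $\{0,1,-1\}$. It satisfies $f(\iota\sigma)=-f(\sigma)$. Fix a CM type $\Phi_0$ and put
\[ \Phi=f^{-1}(1)\cup(\Phi_0\cap f^{-1}(0)),\qquad\Phi'=f^{-1}(-1)\cup(\Phi_0\cap f^{-1}(0)). \]
These are CM types, and $f=1_\Phi-1_{\Phi'}$. By injectivity and saturation, $\psi_\Phi$ and $\psi_{\Phi'}$ agree on $H$. The same is then true of their conjugates, so any $E$-linear isomorphism $\T(A_\Phi)\to\T(A_{\Phi'})$ commutes with $H$. By Corollary~\ref{pure} it is an isomorphism of Hodge structures. Hence $\Phi=\Phi'$ and $f=0$, a contradiction. Therefore $R=0$ and $H=G$.
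\end{proof}

\subsection{Proof of Theorem~\ref{B}}

By Theorem~\ref{A} and Proposition~\ref{RM}, it is enough to check that $H_L(A')=G(A')_L$. In case (2) this is Proposition~\ref{CM}. In case (1), $G(A')$ is a torus of dimension $1$ if $A'=0$ and of dimension $2$ otherwise. The field of periods of $A'\times\GG_m$ has transcendence degree at least $1$, respectively $2$. Indeed $\pi$ is transcendental, and by Chudnovsky's theorem \cite[Chapter 7]{Ch}, $\pi$ and a non-zero period of a holomorphic $\Qb$-form on a CM elliptic curve are algebraically independent. Lemma~\ref{basic} gives the equality. \qed

\end{document}
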